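# Positivity in the Guyon–Lekeufack model without resolvents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guyon, Jeannin and Jourdain proved a pathwise lower bound for the volatility in the Guyon–Lekeufack model with a completely monotone return kernel, and deduced that the asset price is a bounded martingale. Their proof rests on the structure theory of resolvents of the first kind. We give a short elementary proof of the full theorem. Positivity follows from an integration by parts along the forward curve and Grönwall's lemma. Boundedness follows by evaluating one inequality at the maximum of the price.

## 1. The theorem

Let $W$ be a Brownian motion on a filtered probability space satisfying the usual conditions. Let $\beta_0,\beta_2>0>\beta_1$ and $S_0>0$. The model of Guyon and Lekeufack [2] is $dS_t=S_t\sigma_t\,dW_t$, where

$$
\begin{aligned}
\sigma_t&=\beta_0+\beta_1g_1(t)+\beta_1\int_0^tK(t-u)\sigma_u\,dW_u+\beta_2\sqrt{V_t},\\
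V_t&=g_2(t)+\int_0^tK_2(u,t)\sigma_u^2\,du .
\end{aligned}\tag{1}
$$

The inputs $g_1,g_2$ are deterministic, and a solution always means a continuous adapted solution. We work under Assumptions 1–3 of [1], which give (A1)–(A3) below.

**(A1)** For a probability measure $\nu$ on $(0,\infty)$ and a measurable function $\xi$ with $\int\big(\lambda^2+(1+\lambda)|\xi(\lambda)|\big)\,\nu(d\lambda)<\infty$,

$$
K(t)=\int\lambda e^{-\lambda t}\,\nu(d\lambda),\qquad g_1(t)=\int e^{-\lambda t}\xi(\lambda)\,\nu(d\lambda).
$$

Put $\kappa=-K'(0)/K(0)$ and $\ell=\inf\operatorname{supp}\nu$. These are $\lambda_{1,\mathrm{eff}}$ and $\underline\lambda_1$ in [1]. Define a finite signed measure $\mu$ (written $\eta_0\hat\nu$ in [1]) and a constant $D$ by

$$
\mu(d\lambda)=(\lambda-\ell)\Big(\beta_1\xi(\lambda)-\frac{\sigma_0\lambda}{K(0)}\Big)\nu(d\lambda),\qquad D=\sup_{y\ge\ell}\mu((0,y]).
$$

Taking $y=\ell$ shows that $D\ge0$.

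**(A2)** The function $g_2$ is strictly positive and locally absolutely continuous. The kernel $K_2\ge0$ is measurable, locally bounded, and locally absolutely continuous in $t\in[u,\infty)$ for each $u$. The function $t\mapsto\int_0^t|\partial_tK_2(u,t)|\,du$ is locally essentially bounded.

**(A3)** We have $\sigma_0\ge0$, and there is $m\in\mathbb R$ such that

$$
g_2'+2\ell g_2\ge mg_2,\qquad \partial_tK_2+2\ell K_2\ge m^+K_2,\qquad D\le\beta_0\ell+\tfrac12\beta_2m\sqrt{V_0}.
$$

The differential inequalities hold for almost every $t$ (and each $u$). If $m<0$, we also require $g_2\le g_2(0)$.

The maximal constant $m$ used in [1] satisfies (A3). Set

$$
c=\beta_0\ell-\Big(D-\tfrac12\beta_2m\sqrt{V_0}\Big)^+\ge0,\qquad
Z_t=\exp\Big(\beta_1K(0)W_t-\big(\kappa+\tfrac12\beta_1^2K(0)^2\big)t\Big).
$$

**Theorem A** ([1, Theorem 2]). *Under (A1)–(A3), every solution of (1) satisfies, almost surely,*

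$$
\sigma_t\ge Z_t\Big(\sigma_0+c\int_0^t\frac{du}{Z_u}\Big)\ge0\qquad\text{for all }t\ge0. \tag{2}
$$

*The lower bound is strictly positive for all $t\ge0$ if $\sigma_0>0$, and for all $t>0$ if $c>0$. Moreover, $S$ is a bounded martingale on every interval $[0,T]$.*

### Previous work

For single exponential kernels, positivity was observed in [2], and Nutz and Riveros Valdevenito [3] proved $\sigma\ge\sigma_0Z$. Andrès and Jourdain [4] extended this to return kernels of product form. That nonnegative volatility implies martingality is shown in [5].

To my knowledge, the only previous proof of Theorem A is the one in [1]. It proceeds as follows.

1. It introduces the resolvent of the first kind $\mathcal R$, defined by $K*\mathcal R=1$. It uses the theorem that $\mathcal R$ exists and is an atom plus a completely monotone density [6, Chapter 5, Theorems 5.2 and 5.4].
2. It inverts the stochastic convolution using [7] and expresses the drift of $\sigma$ through $(K'*\mathcal R)'$.
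3. It applies the resolvent theorem again, to $e^{\ell t}K(t)$, to find the sign of a second auxiliary kernel.
4. It estimates the inputs and applies Grönwall's lemma.
5. It obtains boundedness from a separate resolvent estimate, [1, Theorem 1].

Positivity results for other stochastic Volterra equations use resolvents [7, 8], approximation schemes with nonnegativity-preserving kernels [9, 10], or invariant cones for finite sums of exponentials [11].

### What is new

The contribution is the proof. Steps 1–3 are replaced by the product-rule identity (7), whose only kernel is the explicit function $(\log K)''$. This function is nonnegative by the Cauchy–Schwarz inequality. Step 5 is replaced by a maximum principle. No convolution equation is inverted and nothing is approximated. Section 4 also gives a shorter proof of [1, Theorem 1], in its full generality and with the same constant.

Several ingredients are borrowed:

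- Forward curves are used as state variables in [8].
- Comparison with $Z$ goes back to [3].
- Step 4 is kept from [1]. Section 3.1 is a condensed form of its input estimate, and we apply Grönwall's lemma to the negative part of the whole forward curve instead of $\sigma^-$.
- Log-convexity is a classical source of positivity for deterministic Volterra equations [12, 13].
- Evaluation at a maximum is the usual extremum principle for fractional derivatives [14].

We use only basic Itô calculus, Grönwall's lemma, and the stochastic Fubini theorem [15, Theorem IV.65]. The last says that, for a finite measure $\pi$, the $\pi(dy)$ and $dW_u$ integrals of a jointly measurable predictable integrand $\psi(y,u)$ can be exchanged if $\iint\psi^2\,du\,\pi(dy)<\infty$ almost surely.

## 2. Positivity for log-convex kernels

**Proposition.** *Let $K\in C^1([0,\infty))\cap C^2((0,\infty))$ be strictly positive, nonincreasing and log-convex. Put $r=-K'/K$ and $\kappa=r(0)$, and define $Z$ as above. Let $\sigma$ be continuous and adapted, with*

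$$
\sigma_t=F_t+\beta_1\int_0^tK(t-u)\sigma_u\,dW_u,
$$

*where $F$ is adapted and has locally absolutely continuous paths. Suppose that, almost surely, $F_0\ge0$ and $h:=F'+rF\ge0$ almost everywhere. Then, almost surely,*

$$
\sigma_t\ge Z_t\Big(F_0+\int_0^t\frac{h_u}{Z_u}\,du\Big)\qquad\text{for all }t\ge0. \tag{3}
$$

The hypothesis says that $F/K$ is nonnegative and nondecreasing. The idea is that the forward curve keeps this property at later times. A shock adds a multiple of the kernel to the curve, so it changes the ratio only by a constant.

**Proof.** Put $w=-r'=(\log K)''$. Since $r$ is nonnegative and nonincreasing,

$$
w\ge0,\qquad\int_0^\infty w(v)\,dv\le\kappa. \tag{4}
$$

In particular, $r$ and $K'=-rK$ are locally absolutely continuous on $[0,\infty)$.

*Step 1: the forward curve.* Let $X=\beta_1\int_0^\cdot\sigma\,dW$. For $\phi\in\{K,K'\}$ and $0\le s\le t$, set

$$
I_\phi(s,t)=\int_0^s\phi(t-u)\,dX_u=\phi(t-s)X_s+\int_{t-s}^t\phi'(v)X_{t-v}\,dv. \tag{5}
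$$

The last expression is jointly continuous in $(s,t)$. We use this version, so the identities below hold for all $(s,t)$ outside a single null set. Define the forward curve and its slope by

$$
G(s,t)=F_t+I_K(s,t),\qquad A(s,t)=F'_t+I_{K'}(s,t).
$$

Then $G(t,t)=\sigma_t$. Writing $K(t-u)=K(0)+\int_u^tK'(v-u)\,dv$ and using stochastic Fubini gives

$$
G(s,t)=F_0+K(0)X_s+\int_0^tA(s\wedge v,v)\,dv .
$$

Consequently,

$$
d\sigma_t=A(t,t)\,dt+\beta_1K(0)\sigma_t\,dW_t,\qquad G(s,t)=\sigma_s+\int_s^tA(s,v)\,dv. \tag{6}
$$

*Step 2: the key identity.* Fix $t$ and apply the product rule to $s\mapsto r(t-s)I_K(s,t)$. Since $rK=-K'$, we get

$$
I_{K'}(s,t)+r(t-s)I_K(s,t)=\int_0^sw(t-u)I_K(u,t)\,du .
$$

Adding the equality $F'_t+r(t-s)F_t=h_t+F_t\int_0^sw(t-u)\,du$ yields

$$
\boxed{\,N(s,t):=A(s,t)+r(t-s)G(s,t)=h_t+\int_0^sw(t-u)\,G(u,t)\,du.\,} \tag{7}
$$

Now substitute $A(s,t)=N(s,t)-r(t-s)G(s,t)$ in (6). Both equations become linear, with integrating factors $1/Z_t$ and $1/K(t-s)$. Solving them gives

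$$
\begin{aligned}
\sigma_s&=Z_s\Big(F_0+\int_0^s\frac{N(v,v)}{Z_v}\,dv\Big),\\
G(s,t)&=\frac{K(t-s)}{K(0)}\,\sigma_s+\int_s^t\frac{K(t-s)}{K(v-s)}\,N(s,v)\,dv .
\end{aligned}\tag{8}
$$

*Step 3: Grönwall's lemma.* Fix a path and $T>0$. Let

$$
n(t)=\max_{0\le s\le t}G(s,t)^-,\qquad L=\max_{u,v\le T}Z_u/Z_v\in[1,\infty).
$$

The function $n$ is continuous. By (4), (7) and $h\ge0$, for almost every $v$ we have $N(s,v)\ge-\kappa n(v)$ for all $s\le v$. The kernel ratios in (8) lie in $(0,1]$, and $F_0\ge0$. Hence, for $s\le t\le T$,

$$
G(s,t)\ge-\kappa L\int_0^sn(v)\,dv-\kappa\int_s^tn(v)\,dv\ge-\kappa L\int_0^tn(v)\,dv .
$$

Thus $n(t)\le\kappa L\int_0^tn(v)\,dv$, and Grönwall's lemma gives $n=0$. So $G\ge0$, and (7) gives $N(v,v)\ge h_v$. The first line of (8) now proves (3). ∎

## 3. Proof of Theorem A

### 3.1. The lower bound

Under (A1), $K$ is strictly positive, decreasing, $C^1$ on $[0,\infty)$ and smooth on $(0,\infty)$. Cauchy–Schwarz gives $(K')^2\le KK''$, so $K$ is log-convex. Also $r\ge\ell$, because $\lambda\ge\ell$ on $\operatorname{supp}\nu$.

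By (A2) and Fubini's theorem, $V\ge g_2>0$ is locally absolutely continuous, with

$$
V'_t=g_2'(t)+K_2(t,t)\sigma_t^2+\int_0^t\partial_tK_2(u,t)\sigma_u^2\,du. \tag{9}
$$

Put $\rho=\sqrt V$ and $F=\beta_0+\beta_1g_1+\beta_2\rho$. Then $F$ is adapted and locally absolutely continuous, and $F_0=\sigma_0$. By the Proposition, (2) follows once we show that $F'+rF\ge c$. All inequalities involving derivatives are meant almost everywhere.

Let $f=F-\sigma_0K/K(0)$, so that $f_0=0$. Differentiating under the integral in (A1) gives

$$
f'_t+\ell f_t=\beta_0\ell+\beta_2(\rho'_t+\ell\rho_t)-\int e^{-\lambda t}\mu(d\lambda). \tag{10}
$$

Set $\theta_t=e^{-\ell t}$ if $m\ge0$, and $\theta_t=1$ if $m<0$. For $t>0$, Fubini's theorem and $D\ge0$ give

$$
\int e^{-\lambda t}\mu(d\lambda)=\int_\ell^\infty te^{-yt}\mu((0,y])\,dy\le De^{-\ell t}\le D\theta_t .
$$

Next, (9) and (A3) give

$$
2\rho(\rho'+\ell\rho)=V'+2\ell V\ge mg_2+m^+(V-g_2).
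$$

- If $m\ge0$, this reads $\rho'+\ell\rho\ge m\rho/2\ge0$, which also gives $\rho_t\ge\rho_0e^{-\ell t}$.
- If $m<0$, then $g_2\le\min(\rho_0^2,\rho^2)\le\rho_0\rho$, so $\rho'+\ell\rho\ge m\rho_0/2$.

In both cases $\rho'+\ell\rho\ge\frac12m\rho_0\theta$. Since $0<\theta\le1$, (10) yields

$$
f'+\ell f\ge\beta_0\ell-\theta\big(D-\tfrac12\beta_2m\rho_0\big)\ge c\ge0 .
$$

As $f_0=0$, it follows that $f\ge0$. Finally, $K'+rK=0$ and $r\ge\ell$ give

$$
F'+rF=f'+rf\ge f'+\ell f\ge c .
$$

This proves (2). The statements on strict positivity follow because $Z>0$.

### 3.2. The price is bounded

Fix $T>0$. Write $Y=\log(S/S_0)$, so that $dY_t=\sigma_t\,dW_t-\frac12\sigma_t^2\,dt$. Put

$$
b=\frac{\beta_2}{|\beta_1|},\qquad a=\frac{\beta_0}{|\beta_1|}+\sup_{[0,T]}(-g_1)^++b\sup_{[0,T]}\sqrt{g_2}.
$$

For every $C>0$,

$$
b\sqrt V\le b\sqrt{g_2}+b\sqrt{V-g_2}\le b\sqrt{g_2}+\frac{b^2C}2+\frac{V-g_2}{2C}.
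$$

Therefore (1) and $\sigma\ge0$ imply

$$
\int_0^tK(t-u)\sigma_u\,dW_u-\frac1{2C}\int_0^tK_2(u,t)\sigma_u^2\,du\le a+\frac{b^2C}2,\qquad t\le T. \tag{11}
$$

Since $K_2$ is locally bounded and $K\ge K(T)>0$ on $[0,T]$, we can choose a deterministic $C>0$ with $K_2(u,t)\le CK(t-u)$ for $u\le t\le T$. The left side of (11) is then at least

$$
\int_0^tK(t-u)\,dY_u=K(0)Y_t+\int_0^tK'(t-u)Y_u\,du .
$$

Almost surely, this holds for all $t\le T$ at once. Fix a path and take $t$ to be a point where $Y$ attains its maximum on $[0,T]$. Since $K'\le0$ and $Y_t\ge Y_0=0$, the last expression is at least $K(t)Y_t\ge K(T)Y_t$. Hence

$$
\sup_{t\le T}S_t\le S_0\exp\Big(\frac{a+b^2C/2}{K(T)}\Big).
$$

A bounded local martingale is a martingale. This completes the proof of Theorem A. ∎

## 4. Two complements

Neither complement is used in the proof of Theorem A.

### 4.1. The price bound for general kernels

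Theorem 1 of [1] gives a price bound for possibly singular kernels. Under (A1)–(A3), its constant is at least as good as the one in Section 3.2. Here the resolvent is part of the hypothesis, and the result follows by integrating (11).

**Theorem B** ([1, Theorem 1]). *Let $g_1$ and $g_2\ge0$ be continuous on $[0,T]$, and let $K_2\ge0$ be measurable. Let $0\le K\in L^2_{\mathrm{loc}}$ satisfy $K*\mathcal R=1$ almost everywhere for a nonnegative locally finite measure $\mathcal R$. Assume that*

$$
C_{2,T}:=\sup_{0\le u\le t\le T}\int_{[0,t-u]}K_2(u,t-s)\,\mathcal R(ds)<\infty .
$$

*If a solution of (1) satisfies $\sigma\ge0$ on $[0,T]$ almost surely, then, with $a,b$ as in Section 3.2,*

$$
\sup_{t\le T}S_t\le S_0\exp\Big(\mathcal R([0,T])\big(a+\tfrac12b^2C_{2,T}\big)\Big)\qquad\text{almost surely}.
$$

*In particular, $S$ is a bounded martingale on $[0,T]$.*

**Proof.** Inequality (11) used only (1), $g_2,K_2\ge0$ and $\sigma\ge0$. Fix $t\le T$ and $C>C_{2,T}$. Write (11) at time $t-s$ and integrate against $\mathcal R(ds)$ over $[0,t]$.

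The first term becomes $\int_0^t\sigma\,dW$, by $K*\mathcal R=1$ and stochastic Fubini. The latter applies because $\mathcal R([0,T])\,\|K\|^2_{L^2(0,T)}\max_{[0,T]}\sigma^2<\infty$. By Tonelli's theorem, the subtracted term is at most $\frac12\int_0^t\sigma_u^2\,du$. Thus

$$
Y_t\le\mathcal R([0,T])\big(a+\tfrac12b^2C\big)\qquad\text{almost surely}.
$$

Let $C\downarrow C_{2,T}$ and use the continuity of $Y$. ∎

### 4.2. Existence and uniqueness

Well-posedness under (A1)–(A2) is known [1, 4]. For completeness, here is a direct argument.

Let $\Phi(\sigma)$ denote the right side of the first equation in (1). By (5) and (9), $\Phi$ maps continuous adapted processes to continuous adapted processes, and $\Phi(0)$ is deterministic. The quantity $\sqrt{V_t}$ is the norm of $(\sqrt{g_2(t)},\sigma)$ in $\mathbb R\oplus L^2([0,t],K_2(u,t)\,du)$. The triangle inequality therefore gives

$$
\Big|\sqrt{V_t}-\sqrt{\tilde V_t}\Big|^2\le\int_0^tK_2(u,t)(\sigma_u-\tilde\sigma_u)^2\,du .
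$$

Together with (5) and Doob's inequality, this yields

$$
\mathbb E\sup_{s\le t}|\Phi(\sigma)_s-\Phi(\tilde\sigma)_s|^2\le C_T\int_0^t\mathbb E|\sigma_u-\tilde\sigma_u|^2\,du,\qquad t\le T .
$$

Picard iteration gives existence. Stopping and Grönwall's lemma give pathwise uniqueness, exactly as for Lipschitz SDEs.

The necessary conditions for exponential kernels in [1, Theorem 3] are a separate result and are not treated here.
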